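\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dmin}{\Delta_{\min}}

\begin{document}

\title{Negative-Weight Shortest Paths and\\ Directed Low-Diameter Decompositions from Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Mowry, and Rao that, for integer edge weights at least $-W$, single source shortest paths or a negative cycle can be found in $O((m+n\log\log n)\log(nW)\log n\log\log n)$ time with high probability. The proof rests on a directed low-diameter decomposition that picks a random vertex, removes its in-ball and its out-ball, and repeats. This decomposition never tests or estimates the size of a ball, and it cannot fail. It has the same $O(\log n\log\log n)$ loss as theirs, and its expected running time of $O((m+n\log\log n)\log n)$ is smaller by a factor of $\log\log n$.
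\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a directed graph with $n$ vertices, $m$ edges, and integer weights at least $-W$. The negative-weight shortest path problem asks for a shortest path tree from a given source, or for a cycle of negative weight. Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22} were the first to solve it in near-linear time. Bringmann, Cassis, and Fischer~\cite{BCF23} lowered the time to $O((m+n\log\log n)\log(nW)\log^2n)$, and Li, Mowry, and Rao~\cite{LMR25} lowered it to
\[ O((m+n\log\log n)\log(nW)\log n\log\log n). \]
We know of no better bound, and of no other proof of this one. This paper gives a simpler algorithm and proof, with the same running time and including the recovery of a negative cycle (Theorem~\ref{thm:main}).

All of these algorithms use directed \emph{low-diameter decompositions} (LDDs). For non-negative edge lengths $\ell$ and a parameter $\Delta$, an LDD with \emph{loss} $\beta$ is a random edge set that contains each edge $e$ with probability at most $\beta\ell(e)/\Delta$, and whose removal leaves only strongly connected components of weak diameter at most $\Delta$. Bringmann, Fischer, Haeupler, and Latypov~\cite{BFHL25} achieved loss $O(\log n\log\log n)$ in near-linear time. Their construction was simplified and accelerated in~\cite{Li25a} and then in~\cite{LMR25}, where it takes $O((m+n\log\log n)\log n\log\log n)$ expected time. We obtain the same loss in $O((m+n\log\log n)\log n)$ expected time (Theorem~\ref{thm:ldd}).

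Deterministic near-linear algorithms for shortest paths are also known~\cite{HJS25,Li25b,Duo26}. The fastest, due to Duong, is slower than the bound above by a factor of $\log n/\log\log n$. For the separate line of work on real weights, see~\cite{Fin24,HLLZ26}.

\subsection{Techniques}

\paragraph{From shortest paths to decompositions.}
We keep the established framework. Scaling~\cite{Gol95,BNW22} reduces the problem to halving the most negative edge weight by means of a price function. To find one, we decompose the graph into pieces that have fewer vertices or smaller diameter~\cite{BCF23,FHLRS25}, solve the pieces recursively, and repair the cut edges with a hybrid of Bellman-Ford and Dijkstra~\cite{DI17,BNW22}. The repair is fast if the relevant paths contain few cut edges.

\paragraph{Trading cut probability for size.}
Seymour~\cite{Sey95} observed that a piece may be cut out more expensively if it is small, because less recursion remains inside it. In~\cite{BFHL25,LMR25} this becomes a sequence of $\log\log n$ iterations with shrinking radii. Iteration $i$ cuts edges at a rate proportional to $2^i$, and its pieces are smaller than the graph by a factor of $2^{\Omega(2^i)}$. We use the same schedule. As in~\cite{LMR25}, we make each iteration a separate recursive call with its own repair.

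Most of the work in~\cite{LMR25} goes into making sure that the pieces are small. A preprocessing algorithm with three cases eliminates the vertices whose balls cover most of the graph. Centers are oversampled so that, with high probability, every surviving vertex has small balls. The balls overlap, so they are cut in a random order following~\cite{CKR05} and computed by a pruned form of Dijkstra's algorithm. The failure probabilities are then carried through two recurrences. Negative cycles require a further case analysis.

\paragraph{This paper.}
Three observations make all of this unnecessary.

First, \emph{large balls do no harm}. Take the out-ball $B^+$ and the in-ball $B^-$ of the same radius around a random pivot. Their intersection has small diameter, which is progress regardless of its size. The relation ``$y$ is in the out-ball of $x$ but not in its in-ball'' is antisymmetric, so $B^+\setminus B^-$ and $B^-\setminus B^+$ are unlikely to contain almost everything. This replaces the preprocessing. Splitting a graph in this way, as in quicksort, comes from algorithms for strongly connected components~\cite{FHP00,CFHP05}, and Fineman~\cite{Fin18} used a distance-limited version for parallel reachability.

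Second, \emph{only the pivots need small balls}. As in~\cite{LMR25}, and in the analysis of random greedy independent sets~\cite{BFS12}, a vertex with a large ball is unlikely to survive many random pivots. We need only that the next pivot is unlikely to be such a survivor. This takes no union bound over the vertices and hence no oversampling. The occasional large piece adds a constant to an expectation. We draw each radius from a truncated geometric distribution, as in~\cite{LS93,Bar96} and, for directed graphs,~\cite{HHWZ25}. Balls are grown in the remaining graph, so every vertex that we explore is removed at once.

Third, \emph{the repair need not be analyzed differently when there is a negative cycle}. Fischer et al.~\cite{FHLRS25} bound the number of edges of a shortest path in terms of the weak diameter. Li, Mowry, and Rao stop the repair when it finds a walk that is too long, and close that walk into a negative cycle; see also~\cite{Li25b}. We stop when a walk has more than $h$ edges, and compare each label with the best walk of at most $h+1$ edges. That walk always exists, so a single argument bounds the running time on every input.

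\subsection{Preliminaries and Paper Structure}

We write $\lg=\log_2$ and assume $n\ge4$. We also assume that there are no self-loops, since a negative one is a negative cycle and the others can be discarded. A walk $P$ may repeat vertices and edges, and $|P|$ is its number of edges. Edges of a walk are always counted with multiplicity.

Given non-negative integer lengths $\ell$ and a set $R\subseteq V$, let $\dist_R$ be the distance in the induced graph $G[R]$. The out-ball and in-ball of $c\in R$ are
\[ B^+_R(c,r)=\{v\in R:\dist_R(c,v)\le r\},\qquad B^-_R(c,r)=\{v\in R:\dist_R(v,c)\le r\}. \]
The \emph{weak diameter} of $U\subseteq V$ is the maximum of $\dist_V(u,v)$ over $u,v\in U$.

We work in the word RAM, where weights and polynomial multiples of them fit in a word. Apart from the Markov and Chernoff inequalities, the only outside result we use is the following.

\begin{lemma}[Thorup~\cite{Tho03}]\label{lem:thorup}
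There is a deterministic priority queue for up to $n$ integer keys in which insert, decrease-key, and find-min take $O(1)$ time and delete takes $O(\log\log n)$ time.
\end{lemma}

Let $\mu(v)=\deg(v)+\lg\lg n$, where $\deg(v)$ counts all edges of $G$ incident to $v$, and let $\mu(U)=\sum_{v\in U}\mu(v)$. Then $\mu(V)=O(m+n\log\log n)$. Dijkstra's algorithm computes a ball $B$ in $O(\mu(B))$ time, provided that it enqueues only vertices within the radius.

Section~\ref{sec:ldd} constructs the decomposition. Section~\ref{sec:sssp} solves shortest paths, and uses the decomposition only through Lemma~\ref{lem:interface}.

\section{Directed LDD Algorithm}\label{sec:ldd}

Throughout this section, $G$ has non-negative integer lengths $\ell$.

\begin{theorem}\label{thm:ldd}
Given $G$ and a positive integer $\Delta$, one can sample an edge set $F$ in $O((m+n\log\log n)\log n)$ expected time such that every strongly connected component of $G-F$ has weak diameter at most $\Delta$, and each edge $e$ lies in $F$ with probability $O(\log n\log\log n)\cdot\ell(e)/\Delta$.
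\end{theorem}

One recursion serves for both of our theorems. It starts with a diameter parameter $\Delta_0$ and stops when the parameter falls below $\Dmin$. Here $\Dmin$ is a positive integer and $\Delta_0/\Dmin\in\{1,2,4,\ldots\}$.

\subsection{The Main Algorithm}

Let $L=\lceil\lg\lg n\rceil$. For the current parameter $\Delta$, define
\[ t_i=2^{2^i},\qquad a_i=\frac\Delta4\left(1-\frac iL\right). \]
Iteration $i\in\{1,\ldots,L\}$ uses $t_i$ pivots, with radii in the interval $[a_i,a_{i-1})$. To \emph{sample a radius}, divide this interval into $2^i$ blocks of equal length, numbered from left to right. Choose block $k<2^i$ with probability $2^{-k}$, and the last block with the remaining probability $2/t_i$. Then choose a uniform point of the block.

The initial call is $\textsc{Decompose}(V,\Delta_0,1)$.

\begin{algo}[$\textsc{Decompose}(U,\Delta,i)$]\label{algo:decompose}\leavevmode
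\begin{enumerate}
\item If $\Delta<\Dmin$, return. Otherwise set $R\gets U$, and start an ordered list whose only entry is $R$.
\item Perform the following \emph{step} $t_i$ times, stopping early if $R$ becomes empty.
 \begin{enumerate}
 \item Choose a uniformly random \emph{pivot} $c\in R$, and independently sample a radius $r\in[a_i,a_{i-1})$.
 \item Compute $B^+=B^+_R(c,r)$ and $B^-=B^-_R(c,r)$.
 \item Replace the entry $R$ by the four entries
 \[ B^-\setminus B^+,\qquad B^+\cap B^-,\qquad R\setminus(B^+\cup B^-),\qquad B^+\setminus B^-, \]
 in this order. The third is the new $R$. The second is a \emph{core}, and the other two are \emph{sides}.
 \end{enumerate}
\item Discard the empty entries. \emph{Cut} each edge $(u,v)$ of $G[U]$ for which $v$ is in an earlier entry than $u$.
\item Call $\textsc{Decompose}$ on $(Y,\Delta/2,1)$ for each core $Y$, on $(Y,\Delta,1)$ for each side $Y$, and on $(R,\Delta,i+1)$ if $R$ is non-empty.
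\end{enumerate}
\end{algo}

\begin{remark}\label{rem:finite}
Every step removes its pivot from $R$, and $t_L\ge n$, so $i$ never exceeds $L$. A side omits its pivot and a core has its parameter halved, so the recursion is finite.
\end{remark}

We first bound the probability that one call cuts a given edge.

\begin{lemma}\label{lem:cut}
The call $(U,\Delta,i)$ cuts an edge $e$ of $G[U]$ with probability at most $24\cdot2^iL\cdot\ell(e)/\Delta$.
\end{lemma}
\begin{proof}
Let $\lambda=4\cdot2^iL/\Delta$, the reciprocal of the length of a block. At a point $y$ of block $k<2^i$, the density of $r$ is $\lambda2^{-k}\le\lambda\Pr[r\ge y]$, because the later blocks have total probability $2^{-k}$. In the last block the density is $2\lambda/t_i$. Hence, for every $x$,
\begin{equation}\label{eq:radius}
\Pr[x\le r<x+\ell(e)]\le\lambda\,\ell(e)\,\big(\Pr[r\ge x]+2/t_i\big).
\end{equation}

Suppose that $e=(u,v)$ is cut, and consider the first step that removes an endpoint of $e$ from $R$. By the order of the four entries, $e$ leaves $B^+$ or enters $B^-$ in that step.

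Now fix any step that begins with $u,v\in R$, and condition on the earlier steps and on the pivot $c$. Let $x=\dist_R(c,u)$. The edge leaves $B^+$ only if $x\le r<x+\ell(e)$, and the event $r\ge x$ implies that this step removes $u$. Applying~\eqref{eq:radius} and undoing the conditioning,
\[ \Pr[\text{$e$ leaves $B^+$ in step $j$}]\le\lambda\,\ell(e)\,\big(\Pr[\text{step $j$ removes $u$}]+2/t_i\big). \]
There are at most $t_i$ steps and $u$ is removed at most once, so these bounds sum to at most $3\lambda\ell(e)$. The same argument, with $v$ in place of $u$, applies to entering $B^-$. The total is $6\lambda\ell(e)$.
\end{proof}

It remains to show that the factor $2^i$ is paid for by progress in the recursion. A \emph{run} consists of a call $(X,\Delta,1)$ with $\Delta\ge\Dmin$, followed by the calls with $i=2,3,\ldots$ on what remains of $X$. These calls are the \emph{iterations} of the run. The cores and sides that they produce partition $X$, and we call them the \emph{pieces} of the run.

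The next lemma handles the early steps of a run, and the one after it handles the late steps.

\begin{lemma}\label{lem:early}
Fix $R$, $r$, and $0<\epsilon<1$. With probability at least $1-4\epsilon$ over the pivot, both sides have at most $(1-\epsilon)|R|$ vertices.
\end{lemma}
\begin{proof}
Write $x\to y$ if $\dist_R(x,y)\le r<\dist_R(y,x)$. For the pivot $x$, the side $B^+\setminus B^-$ is $\{y:x\to y\}$. Let $T$ be the set of pivots for which this side has more than $(1-\epsilon)|R|$ vertices, and suppose that $T\ne\emptyset$. The relations $x\to y$ and $y\to x$ never hold together, so some $x\in T$ has $x\to y$ for at most half of the vertices $y\in T$. The side of $x$ then misses at least $|T|/2$ vertices of $R$, which gives $|T|<2\epsilon|R|$. The other side is symmetric.
\end{proof}

Let $\sigma_i=t_i^{1/4}$. Call iteration $i$ of a run on $X$ \emph{bad} if it produces a piece with more than $|X|/\sigma_i$ vertices. An iteration that does not take place is not bad.

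\begin{lemma}\label{lem:late}
Iteration $i$ is bad with probability at most $p_i=2\sigma_i^5e^{-\sigma_i}$.
\end{lemma}
\begin{proof}
Since $p_1>1$, assume that $i\ge2$, and write $\sigma=\sigma_i$. Iteration $i-1$ has up to $\sigma^2$ steps, with radii at least $a_{i-1}$. Iteration $i$ has up to $\sigma^4$ steps, with radii below $a_{i-1}$.

At any moment of the run, call $v$ \emph{out-heavy} if $v\in R$ and $|B^+_R(v,a_{i-1})|>|X|/\sigma$. Define \emph{in-heavy} in the same way using $B^-_R$. Since $R$ only shrinks, a vertex that is out-heavy at some moment was out-heavy at all earlier moments.

If $v$ is out-heavy before a step of iteration $i-1$, then the pivot falls in $B^+_R(v,a_{i-1})$ with probability at least $1/\sigma$. In that case $v$ lies in the in-ball of the pivot and is removed. Hence $v$ is out-heavy after iteration $i-1$ with probability at most $(1-1/\sigma)^{\sigma^2}\le e^{-\sigma}$. The same holds for in-heavy vertices. The set $H$ of vertices that are heavy in either sense after iteration $i-1$ therefore satisfies $\E|H|\le2e^{-\sigma}|X|$.

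A step of iteration $i$ can produce a piece with more than $|X|/\sigma$ vertices only if $|R|>|X|/\sigma$ and the pivot lies in $H$. Given the earlier steps, this has probability at most $\sigma|H|/|X|$. Summing over the $\sigma^4$ steps and taking the expectation over $H$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gain}
Fix a run that starts with $(X,\Delta,1)$, and a vertex $v\in X$. Let $I$ be the iteration that removes $v$, and let $(Y,\Delta',1)$ be the call on the piece containing $v$. Define the \emph{gain}
\[ g=\lg\frac{|X|\Delta}{|Y|\Delta'}\ge0. \]
Then $\E[2^I]\le C\cdot\E[g]$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
If iteration $I$ is not bad, then $g\ge\lg\sigma_I=2^I/4$. So in all cases $2^I\le4g+\sum_{i\text{ bad}}2^i$, and Lemma~\ref{lem:late} gives
\[ \E[2^I]\le4\,\E[g]+\sum_{i\ge1}2^ip_i=4\,\E[g]+O(1). \]
The series converges because $2^ip_i=8\sigma_i^5e^{-\sigma_i}\lg\sigma_i$ and $\sigma_i$ grows doubly exponentially.

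It now suffices to show that $\E[g]$ is at least a positive constant. Fix a constant $i_0\ge1$ with $\sum_{i>i_0}p_i\le1/4$. The first $i_0$ iterations have at most $N=t_1+\cdots+t_{i_0}$ steps. Let $\epsilon=1/(16N)$. By Lemmas~\ref{lem:early} and~\ref{lem:late}, with probability at least $1-4\epsilon N-1/4=1/2$, none of these steps produces a side with more than $(1-\epsilon)|X|$ vertices and no later iteration is bad. On this event, $g\ge1$ if $Y$ is a core or $I>i_0$, and $g\ge-\lg(1-\epsilon)\ge\epsilon$ otherwise. Hence $\E[g]\ge\epsilon/2$.
\end{proof}

\subsection{Decomposition Interface}

The calls of Algorithm~\ref{algo:decompose} form a tree whose nodes are triples $(U,\Delta,i)$. The children of an internal node partition $U$, and we order them as in the list. The node cuts exactly the edges that lead from a child to an earlier child. The parameter of a child is $\Delta$ or $\Delta/2$, and every leaf has parameter $\Dmin/2$. For a vertex $v$, let $\load(v)$ be the sum of $2^i$ over the internal nodes $(U,\Delta,i)$ with $v\in U$.

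\begin{lemma}\label{lem:interface}
Let $\Lambda=\lg(2n\Delta_0/\Dmin)$. The tree has the following properties.
\begin{enumerate}
\item\label{p:diam} At every node $(U,\Delta,i)$ with $\Delta<\Delta_0$, the set $U$ has weak diameter at most $\Delta$.
\item\label{p:cut} Conditioned on the random choices of its proper ancestors, an internal node $(U,\Delta,i)$ cuts each edge $e$ of $G[U]$ with probability at most $24\cdot2^iL\cdot\ell(e)/\Delta$.
\item\label{p:load} Every vertex $v$ has $\E[\load(v)]=O(\Lambda)$.
\item\label{p:time} The tree can be sampled in $O(\mu(V)\Lambda)$ expected time.
\end{enumerate}
\end{lemma}
\begin{proof}
For property~\ref{p:diam}, the set $U$ lies in a core that was produced with parameter $2\Delta$, and so with radius less than $\Delta/2$. Any two vertices of this core are joined through its pivot by a walk of length less than $\Delta$. Property~\ref{p:cut} is Lemma~\ref{lem:cut}.

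For property~\ref{p:load}, the nodes containing $v$ form a path from the root to a leaf, and its internal nodes are divided into runs. A run that removes $v$ in iteration $I$ adds $2+4+\cdots+2^I<2\cdot2^I$ to $\load(v)$. Let $g_k$ be the gain of $v$ in its $k$th run, or $0$ if there is no such run. Applying Lemma~\ref{lem:gain} to each run, conditioned on the earlier ones, gives $\E[\load(v)]\le2C\,\E[\sum_kg_k]$. The gains telescope, so $\sum_kg_k\le\lg(n\Delta_0)-\lg(\Dmin/2)=\Lambda$.

For property~\ref{p:time}, a step spends $O(\mu(B^+\cup B^-))$ time on its two balls, and these vertices then leave $R$. Keeping $R$ in an array lets us draw a pivot in constant expected time, and the same time suffices for a radius.\footnote{Lengths are integers, so only $\lfloor r\rfloor$ matters. The block is chosen by flipping fair coins. If its left endpoint is $q\Delta/(4\cdot2^iL)$, where $q$ is an integer, then $\lfloor r\rfloor$ has the distribution of $\lfloor(q\Delta+z)/(4\cdot2^iL)\rfloor$ for a uniform $z\in\{0,\ldots,\Delta-1\}$.} A node thus takes $O(\mu(U))$ expected time. The total is $O(\sum_v\mu(v)\,\E[\load(v)])$, and property~\ref{p:load} applies.
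\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldd}]
Take $\Delta_0=\Dmin=\Delta$, so that $\Lambda=O(\log n)$, and let $F$ be the set of all cut edges. An edge outside $F$ either stays inside a leaf or leads to a later leaf in the left-to-right order. So every strongly connected component of $G-F$ lies inside a leaf, and has weak diameter at most $\Delta$ by property~\ref{p:diam}. All internal nodes have parameter $\Delta$. For an edge $e=(u,v)$, summing property~\ref{p:cut} over the nodes that contain $u$ gives
\[ \Pr[e\in F]\le24L\cdot\E[\load(u)]\cdot\ell(e)/\Delta=O(\log n\log\log n)\cdot\ell(e)/\Delta. \]
The running time is given by property~\ref{p:time}.
\end{proof}

\section{Negative-Weight Single Source Shortest Paths Algorithm}\label{sec:sssp}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a directed graph with integer weights at least $-W$, where $W\ge1$, and a source $s$. It outputs a negative cycle if the graph has one, and a shortest path tree from $s$ otherwise. The output is always correct, and for any constant $\gamma>0$, the running time is
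\[ O((m+n\log\log n)\log(nW)\log n\log\log n) \]
with probability at least $1-n^{-\gamma}$.
\end{theorem}

\subsection{Additional Preliminaries}

A \emph{price function} $\phi:V\to\mathbb Z$ defines the weights $w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v)$. This preserves shortest paths and the weights of cycles~\cite{Joh77}. The main task is the following scaling step.

\begin{theorem}\label{thm:scale}
There is an algorithm \textsc{Scale} that takes a positive integer $K$ and integer weights $w\ge-2K$, and returns either a negative cycle or a price function $\phi$ with $w_\phi\ge-K$. It is always correct and takes $O((m+n\log\log n)\log n\log\log n)$ expected time.
\end{theorem}

The reduction to this step is standard~\cite{Gol95,BNW22,BCF23}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:scale}]
Let $\hat w=(n+1)w$, and let $k$ be the least integer with $2^k\ge(n+1)W$. Starting from $\hat w$, call \textsc{Scale} with $K=2^{k-1},\ldots,2,1$, and reweight after each call. If a call returns a negative cycle, output it.

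Otherwise we obtain $\phi$ with $\hat w_\phi\ge-1$. A simple cycle that is negative under $w$ would have weight at most $-(n+1)$ under $\hat w_\phi$, using at most $n$ edges. So there is no negative cycle. Run Dijkstra's algorithm from $s$ with the non-negative weights $\hat w_\phi+1$. A simple path $P$ from $s$ to $v$ now has weight $(n+1)w(P)+|P|+\phi(s)-\phi(v)$. Since $|P|<n$, a simple path that minimizes this quantity also minimizes $w(P)$.

Let $T$ be the bound on the expected time of \textsc{Scale}, and restart any call that exceeds time $2T$. By Markov's inequality, each attempt finishes with probability at least $1/2$, whatever happened before. Since $k\ge\lg n$, a Chernoff bound shows that $O(k)$ attempts suffice with probability at least $1-n^{-\gamma}$. The total time is $O(kT)$, and $k=O(\log(nW))$.
\end{proof}

\subsection{The Scale Algorithm}

Given $w\ge-2K$, define
\[ w'=w+K\ge-K,\qquad\ell=w+3K\ge K. \]
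We seek $\phi$ with $w'_\phi\ge0$, which is the same as $w_\phi\ge-K$. For every walk $P$,
\begin{equation}\label{eq:walk}
w'(P)\le0\quad\Longrightarrow\quad w(P)\le-K|P|\quad\text{and}\quad\ell(P)\le2K|P|.
\end{equation}

\subsubsection{Phase 1: Recursive Decomposition}

Sample the tree of Lemma~\ref{lem:interface} for the lengths $\ell$, with $\Dmin=K$ and $\Delta_0=2^{\lceil\lg2n\rceil}K$. Then $\Lambda=O(\log n)$. A leaf has weak diameter at most $K/2$, while every edge has length at least $K$, so each leaf is a single vertex.

\subsubsection{Phase 2: Merging Price Functions}

We process the tree from the leaves up. A \emph{solution} for a node $(U,\Delta,i)$ is a function $\phi:U\to\mathbb Z\cap[-\Delta,0]$ such that $w'_\phi\ge0$ on all edges of $G[U]$. The zero function is a solution for a leaf, and a solution for the root is what \textsc{Scale} returns.

At an internal node, let $h=\Delta/K$, a positive integer. Call a walk $P$ in $G[U]$ \emph{long} if $|P|=h+1$ and $w'(P)\le0$. The procedure below finds a solution or a long walk. The first long walk ends \textsc{Scale}, since it yields a negative cycle by Lemma~\ref{lem:cycle}.

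The procedure is the Bellman-Ford/Dijkstra hybrid, with the prices of the children offset by their positions as in~\cite{FHLRS25}. Here and in the analysis, \emph{edge} means an edge of $G[U]$, and \emph{cut} means cut by the current node.

\begin{algo}[$\textsc{Merge}(U,\Delta,i)$, given solutions $\phi_1,\phi_2,\ldots$ for the children in order]\label{algo:merge}\leavevmode
\begin{enumerate}
\item For each vertex $v$ of the $j$th child, set $\psi(v)=\phi_j(v)-2j\Delta$.
\item Give each $v\in U$ the label $d(v)\gets0$ and the empty walk $P(v)$ at $v$. Put all of $U$ in a priority queue $Q$, where the key of $v$ is $d(v)-\psi(v)$.
\item While $Q$ is non-empty, perform a \emph{round}:
 \begin{enumerate}
 \item\label{s:dijkstra} Until $Q$ is empty, extract a vertex of minimum key and relax its outgoing uncut edges.
 \item\label{s:bf} Relax the outgoing cut edges of all vertices extracted in this round.
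 \end{enumerate}
\item Return $d$.
\end{enumerate}
To \emph{relax} $(u,v)$, test whether $d(u)+w'(u,v)<d(v)$. If so, set $d(v)\gets d(u)+w'(u,v)$, let $P(v)$ be $P(u)$ followed by $(u,v)$, and insert $v$ in $Q$ or decrease its key. If now $|P(v)|=h+1$, stop and return $P(v)$.
\end{algo}

We store a walk as an immutable record of its last edge, its number of edges, and a pointer to its prefix. A relaxation then takes constant time. Throughout the procedure,
\begin{equation}\label{eq:invariant}
d(v)=w'(P(v))\le0\qquad\text{and}\qquad|P(v)|\le h+1.
\end{equation}
In particular, a returned walk is long.

\subsection{Analysis}

\begin{lemma}\label{lem:cycle}
From a long walk, a cycle that is negative under $w$ can be found in $O(\mu(V))$ time.
\end{lemma}
\begin{proof}
By~\eqref{eq:walk}, a long walk $P$ has $w(P)\le-K(h+1)<-\Delta$.

If $\Delta=\Delta_0$, split $P$ into a simple path and simple cycles. The path has weight at least $-2K(n-1)>-\Delta_0$, so one of the cycles is negative.

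If $\Delta<\Delta_0$, then by property~\ref{p:diam}, Dijkstra's algorithm in $G$ with lengths $\ell$ finds a path $P'$ from the end of $P$ to its start with $w(P')\le\ell(P')\le\Delta$. The closed walk $PP'$ is negative. Split it into simple cycles, one of which is negative.

In both cases the walk has $O(n)$ edges, so the splitting takes $O(n)$ time.
\end{proof}

For $v\in U$, let $P^*_v$ be a walk of minimum $w'$-weight among the walks in $G[U]$ that end at $v$ and have at most $h+1$ edges. We allow the empty walk and break ties by a fixed rule. This walk exists even if there are negative cycles, and it is determined by $U$ and $\Delta$. Let $\eta_v$ be the number of cut edges on $P^*_v$.

\begin{lemma}\label{lem:merge}
\textsc{Merge} returns a solution or a long walk, and takes $O(\sum_{v\in U}\mu(v)(\eta_v+1))$ time.
\end{lemma}
\begin{proof}
Every uncut edge has $w'_\psi\ge0$. Inside a child, this holds because $\phi_j$ is a solution. An edge $(u,v)$ from child $j$ to child $j'>j$ has
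\[ w'_\psi(u,v)=w'(u,v)+\phi_j(u)-\phi_{j'}(v)+2(j'-j)\Delta\ge-K-\Delta+2\Delta\ge0. \]
A successful relaxation of $(u,v)$ sets the key of $v$ to the key of $u$ plus $w'_\psi(u,v)$. Hence step~\ref{s:dijkstra} extracts keys in non-decreasing order, and extracts each vertex at most once per round. By Lemma~\ref{lem:thorup}, a round takes $O(\mu(v))$ time for each vertex $v$ that it extracts.

Let $d_k$ denote the labels on completion of step~\ref{s:dijkstra} in round $k$. A vertex enters $Q$ at the start and whenever its label drops. Since $Q$ is now empty, every vertex $u$ has been extracted with the label $d_k(u)$, in this round or an earlier one. Therefore, for an edge $(u,v)$,
\begin{enumerate}
\item[(i)] if it is uncut, then $d_k(v)\le d_k(u)+w'(u,v)$;
\item[(ii)] if it is cut, then $d(v)\le d_k(u)+w'(u,v)$ from the end of round $k$ onward.
\end{enumerate}
If $Q$ is empty at the end of round $k$, then $d=d_k$, so (i) and (ii) give $w'_d\ge0$ on all edges. Every $P(v)$ then has at most $h$ edges, so $0\ge d(v)\ge-Kh=-\Delta$. Thus a returned function is a solution.

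For the running time, we claim that $d_k(v)\le w'(P)$ for every walk $P$ in $G[U]$ that ends at $v$ and has fewer than $k$ cut edges. This follows by induction on $|P|$. The empty walk has weight $0\ge d_k(v)$. If the last edge is uncut, apply (i). If it is cut, apply (ii) to round $k-1$.

So once step~\ref{s:dijkstra} of round $\eta_v+1$ is complete, $d(v)\le w'(P^*_v)$. On the other hand, \eqref{eq:invariant} and the choice of $P^*_v$ imply that $d(v)\ge w'(P^*_v)$ at all times. The label of $v$ therefore never drops again, and $v$ does not return to $Q$. Hence $v$ is extracted at most $\eta_v+1$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Correctness follows from Lemmas~\ref{lem:cycle} and~\ref{lem:merge}. Phase~1 takes $O(\mu(V)\log n)$ expected time by property~\ref{p:time}, and Lemma~\ref{lem:cycle} is used at most once.

For Phase~2, fix an internal node $(U,\Delta,i)$ and condition on the choices of its proper ancestors. This fixes the walks $P^*_v$. Comparing with the empty walk shows that $w'(P^*_v)\le0$, so~\eqref{eq:walk} gives $\ell(P^*_v)\le2K(h+1)\le4\Delta$. By property~\ref{p:cut} and linearity of expectation,
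\[ \E[\eta_v]\le24\cdot2^iL\cdot\ell(P^*_v)/\Delta\le96\cdot2^iL. \]
The bound of Lemma~\ref{lem:merge} at this node therefore has expectation $O(2^iL\,\mu(U))$. We sum it over all internal nodes, whether or not Phase~2 reaches them. By property~\ref{p:load}, the expected time of Phase~2 is
\[ O\Big(L\sum_{v\in V}\mu(v)\,\E[\load(v)]\Big)=O(\mu(V)\,L\log n)=O((m+n\log\log n)\log n\log\log n).\qedhere \]
\end{proof}

\end{document}
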